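\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sV}{\mathsf{V}}

\begin{document}

\title{The Complexity of Convex Stochastic Optimal Control\\ and an Optimal Method of Successive Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Convergence rates for the method of successive approximations (MSA for short) count iterations, each of which calls for exact conditional expectations. We determine the total cost of solving a convex stochastic control problem. Suppose that the problem has $N$ time steps and size $\Lambda$, and that its cost functional is $\mu$-convex and $1$-smooth. If $\Lambda$ is at least $N$ and a fixed power of $1/\epsilon$, the best randomized algorithm needs $\Lambda^{\Theta(\min\{N,m_*\})}$ evaluations of the coefficients to produce an $\epsilon$-optimal control. Here $m_*=\mu^{-1/2}\log(1+\sqrt{\mu/\epsilon})$, read as $\epsilon^{-1/2}$ when $\mu=0$. An accelerated Monte Carlo MSA attains this bound. The lower bound holds already for linear dynamics, scalar additive noise and smooth convex costs. In continuous time, with the coefficients bounded independently of the dimension, it gives $\exp(\epsilon^{-c})$ evaluations. The same construction shows that multistage linear stochastic programs require exponentially many samples in the number of stages, as Shapiro and Nemirovski expected.

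\textbf{Key words}. Convex stochastic optimal control; Information-based complexity; Method of successive approximations; Multistage stochastic programming; Sum-check protocol

\textbf{MSC subject classifications.} 93E20, 49M05, 90C15, 65Y20, 68Q17

\section{Introduction}

The method of successive approximations goes back to Krylov and Chernous'ko \cite{KC}. It solves the state equation forward, solves the adjoint equation backward, and updates the control by minimizing the Hamiltonian. It uses no grid in the state space, which makes it a natural candidate for problems of high dimension.

Kerimkulov, \v{S}i\v{s}ka and Szpruch \cite{KSS} proved the convergence of a penalized MSA for controlled diffusions. Ji and Xu \cite{JX} extended it to recursive costs and general control domains. They also obtained the rate $1/m$ after $m$ iterations in a special case, and near-optimality for a class of linear convex problems. Further variants are studied in \cite{JL,JX2,KSSZ}, and \cite{KSSZ} gives the rate $1/m$ under convexity and a geometric rate under strong convexity. These rates count iterations in which the adjoint equation is solved exactly. In a computation, each iteration takes conditional expectations of functionals of the previous iterate, and these have to be approximated.

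The question behind this work is therefore the total cost. Can the MSA, or any other method, solve a convex stochastic control problem at a cost polynomial in the dimension, the number of time steps and $1/\epsilon$? For deterministic convex problems the answer is yes. For semilinear heat equations, which cover certain problems with controlled drift and nondegenerate noise, multilevel Picard methods have polynomial cost \cite{HJK}.

In stochastic programming the same question was discussed by Shapiro and Nemirovski \cite{SN}. They argued that multistage problems are intractable even in the linear case, and presented this as a belief and not as a theorem. The known bounds for sample average approximation \cite{Sh} and for dynamic stochastic approximation \cite{LZ} are exponential in the number of stages. Recursive simulation trades this for an exponential dependence on the accuracy; see Chen and Goldberg \cite{CG} for optimal stopping, and Zhang and Jaillet \cite{ZJ} for convex problems. The lower bounds that we know do not settle the question. They concern one particular method \cite{Re}, or nonconvex problems with a hidden sequence of actions \cite{KMN}, or exact solutions and decision-dependent probabilities \cite{DS}.

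This paper makes three contributions. First, we find the complexity of smooth convex stochastic control on a time grid, up to a constant in the exponent. Theorem \ref{thm-main} states that the least number $\mathcal N$ of coefficient evaluations satisfies
\[
\log\mathcal N\asymp\min\{N,m_*\}\,\log\Lambda .
\]
The number $m_*$ is the iteration count of Nesterov's method. So each iteration that a deterministic problem would need multiplies the cost of the stochastic problem by a power of its size, until the time steps are exhausted. The upper bound is attained by an MSA with momentum in which all conditional expectations are sampled, and it allows the control to enter the diffusion. No algorithm of any kind does essentially better.

Second, the answer to the question above is negative in continuous time, within the assumptions of \cite{JX}. Theorem \ref{thm-cont} gives the lower bound $\exp(\epsilon^{-c})$ for linear systems with additive noise and a convex terminal cost, with all bounds on the coefficients equal to one. For these problems the maximum principle is sufficient and there are no spurious local minima.

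Third, Theorem \ref{thm-LP} confirms the belief of \cite{SN} in the sampling model. A linear program with $K$ stages and polynomially many variables can require $2^K$ samples at constant accuracy.

The lower bounds use the sum-check protocol of Lund, Fortnow, Karloff and Nisan \cite{LFKN}, and the fact that the sum of a low-degree polynomial cannot be found from few of its values \cite{AW,JKRS}. The link between interactive proofs and optimization under uncertainty is due to \cite{CFLS,Pa}. Our step is to make the protocol convex and well conditioned. We write its soundness as a linear inequality, which survives convex combinations, in a Euclidean norm in which almost nothing is lost from one round to the next. The control problem then contains Nesterov's worst-case quadratic chain \cite{Ne}, and one boundary condition of the chain is decided by the hidden sum. The upper bound is the easier half. It combines a known accelerated scheme \cite{AT,dA} with recursive simulation in the spirit of \cite{KMN,ZJ}.

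Section 2 contains the algebraic preliminaries, the problem and the algorithm. In Section 3 we bound the cost of the algorithm, construct the hard problems and prove the two main theorems. Section 4 treats linear programs.

\section{Preliminaries and Problem Formulation}

The time horizon is $T=1$. Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $\{\mathcal F_t\}$. We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $x\cdot y$ for the scalar product, and $y_+=\max\{y,0\}$. For $\epsilon>0$ and $\mu\ge0$, put
\begin{equation}\label{mstar}
m_*=\mu^{-1/2}\log\big(1+\sqrt{\mu/\epsilon}\big)\quad(\mu>0),\qquad m_*=\epsilon^{-1/2}\quad(\mu=0).
\end{equation}
In both cases $m_*\le\epsilon^{-1/2}$.

\subsection{Some Notations and Results on Polynomials over Finite Fields}\label{sec-poly}

Let $K\ge1$ and $\ell\ge2$ be integers and let $Q>2\ell$ be a prime. Put $\K=\mathbb Z/Q\mathbb Z$ and $\mathbb H=\{0,\dots,\ell-1\}\subset\K$. Let $\mathcal P_K$ be the space of polynomials over $\K$ in $K$ variables that have degree at most $2\ell$ in each variable. For $g\in\mathcal P_K$, set
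\[
\Sigma g=\sum_{z\in\mathbb H^K}g(z)\in\K .
\]
Two distinct elements of $\mathcal P_1$ agree at no more than $2\ell$ points. The next lemma is essentially in \cite{AW,JKRS}, and we include its short proof.

\begin{lemma}\label{lem-hidden}
Suppose that a randomized algorithm evaluates $g\in\mathcal P_K$ at fewer than $\ell^K$ adaptively chosen points of $\K^K$. If $g$ is uniformly distributed on $\{\Sigma g=\gamma\}$, then the law of the output does not depend on $\gamma\in\K$.
\end{lemma}

\begin{proof}
Let $R\subset\K^K$ have fewer than $\ell^K$ points. The polynomials of degree less than $\ell$ in each variable form a space of dimension $\ell^K$, so a nonzero one, $g_1$, vanishes on $R$. By Lagrange interpolation, $g_1(z)\ne0$ for some $z\in\mathbb H^K$. In the same space there is $g_2$ that equals $1/g_1(z)$ at $z$ and vanishes on the rest of $\mathbb H^K$. Then $g_R=g_1g_2\in\mathcal P_K$ vanishes on $R$, and $\Sigma g_R=1$.

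Fix the random choices of the algorithm and a possible record of questions and answers, with set of questions $R$. The polynomials that produce this record are those with the prescribed values on $R$. The map $g\mapsto g+g_R$ permutes them and increases $\Sigma g$ by one. So each set $\{\Sigma g=\gamma\}$ contains the same number of them. These sets have equal size, hence the probability of the record does not depend on $\gamma$.
\end{proof}

\subsection{Problem Formulation}

We consider the forward-backward control system
\begin{equation}\label{state}
\left\{
\begin{array}{rl}
dX_t=&b(t,X_t,u_t)\,dt+\sigma(t,X_t,u_t)\,dW_t,\qquad X_0=x_0\in\R^n,\\
dY_t=&-[\lambda(t)Y_t+f(t,X_t,u_t)]\,dt+Z_t\cdot dW_t,\qquad Y_1=\Phi(X_1),
\end{array}\right.
\end{equation}
with progressively measurable controls taking values in $U\subset\R^k$ and with cost $J(u)=Y_0$. As in the convex case of \cite{JX}, the generator is affine in $y$ and free of $z$. Our lower bounds use $\lambda=0$, so they also apply to more general recursive costs.

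Let $h=1/N$, $t_i=ih$, $\xi_i=W_{t_{i+1}}-W_{t_i}$ and $\xi=(\xi_0,\dots,\xi_{N-1})$. Let $\mathcal U_N$ be the set of $u=(u_0,\dots,u_{N-1})$ such that $u_i$ is a $U$-valued Borel function of $\xi_0,\dots,\xi_{i-1}$. We use the scalar product $\langle u,v\rangle=h\sum_i\E[u_i\cdot v_i]$ and its norm $\|\cdot\|$. For $v\in U^N$ and a path $\xi$, the Euler scheme for (\ref{state}) is
\begin{equation}\label{euler}
\begin{aligned}
X_{i+1}&=X_i+b(t_i,X_i,v_i)h+\sigma(t_i,X_i,v_i)\xi_i,\\
F(v,\xi)&=h\sum_{i<N}\Gamma_if(t_i,X_i,v_i)+\Gamma_N\Phi(X_N),
\end{aligned}
\end{equation}
where $\Gamma_i=\prod_{j<i}(1+h\lambda(t_j))$. The \emph{problem on the grid} is to minimize $J(u)=\E F(u(\xi),\xi)$ over $\mathcal U_N$. In both settings $J^*$ denotes the infimum of $J$.

The Hamiltonian is $H_i(x,p,q,u)=p\cdot b(t_i,x,u)+\mathrm{tr}\{q^{\intercal}\sigma(t_i,x,u)\}+\Gamma_if(t_i,x,u)$. Along a single path, the adjoint equation reads
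\begin{equation}\label{adjoint}
p_N=\Gamma_N\Phi_x(X_N),\qquad q_{i+1}=h^{-1}p_{i+1}\xi_i^{\intercal},\qquad
p_i=p_{i+1}+h\,\partial_xH_i(X_i,p_{i+1},q_{i+1},v_i).
\end{equation}
By the chain rule,
\[
D_i(v,\xi):=\partial_uH_i(X_i,p_{i+1},q_{i+1},v_i)=h^{-1}\partial_{v_i}F(v,\xi).
\]
The gradient of $J$ is $\nabla J(u)_i=\E[D_i(u(\xi),\xi)\mid\xi_0,\dots,\xi_{i-1}]$.

\begin{assumption}\label{assum}
Let $\mu\in[0,1]$ and $\Lambda\ge2$ be given.

(i) $U$ is convex and compact, with diameter at most $2$. The functions $b,\sigma,f,\Phi$ are continuously differentiable in $(x,u)$.

(ii) For all $u,v\in\mathcal U_N$,
\begin{equation}\label{convex}
\frac\mu2\|v-u\|^2\le J(v)-J(u)-\langle\nabla J(u),v-u\rangle\le\frac12\|v-u\|^2 .
\end{equation}

(iii) $n,d,k\le\Lambda$, and $\E\big[F(u(\xi),\xi)^2+h\sum_i|D_i(u(\xi),\xi)|^2\big]\le\Lambda^2$ for all $u\in\mathcal U_N$.
\end{assumption}

The right inequality in (\ref{convex}) plays the role of the error estimate of \cite{JX,KSS}. Its constant and the diameter of $U$ have been normalized by scaling. Part (iii) only measures the size of the problem.

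An algorithm is told $U$, $x_0$ and all numerical parameters. It learns the coefficients by \emph{queries}. A query returns the values of $b,\sigma,\lambda,f,\Phi$ and of their derivatives at a chosen point $(t,x,u)$. The algorithm may choose its queries adaptively, may use random numbers independent of $W$, and may compute without limit. All its operations are assumed measurable.

An \emph{online algorithm} observes the noise as time passes and outputs the control along the observed path. For each value of its random numbers it thus defines an admissible control $u$. It is \emph{$\epsilon$-optimal} for a class of problems if $\E J(u)\le J^*+\epsilon$ for every problem in the class, the expectation being over the random numbers. Its \emph{cost} is the largest number of queries in one run. We denote by $\mathcal N(\epsilon,N,\mu,\Lambda)$ the least cost of an algorithm that is $\epsilon$-optimal for all problems on the grid satisfying Assumption \ref{assum}.

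We close this section with the algorithm. Put $A_0=0$ and $A_m=A_{m-1}+a_m$, where $a_m$ is the positive root of
\begin{equation}\label{weights}
a_m^2=(A_{m-1}+a_m)(1+\mu A_{m-1}),
\end{equation}
and put $\rho_m=(1+\mu A_{m-1})/a_m$.

\begin{algo}[Accelerated Monte Carlo MSA]\label{alg}\normalfont
Choose integers $M$ and $\bar m$ and a constant control $u^0=z^0$. Draw independent copies $\eta^{m,j}$ of $\xi$ for $m\le\bar m$ and $j\le M$. For any path $\xi$, define the spliced path
\[
\xi^{m,j,i}=(\xi_0,\dots,\xi_{i-1},\eta^{m,j}_i,\dots,\eta^{m,j}_{N-1}).
\]
For $m=1,\dots,\bar m$, define functions of the path as follows.
\begin{enumerate}
\item Set $v^m=(A_{m-1}u^{m-1}+a_mz^{m-1})/A_m$.
\item Solve (\ref{euler}) and (\ref{adjoint}) along the spliced paths with the control $v^m$, and set
\[
G^m_i(\xi)=\frac1M\sum_{j=1}^MD_i\big(v^m(\xi^{m,j,i}),\xi^{m,j,i}\big).
\]
\item Minimize the linearized, augmented Hamiltonian:
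\[
z^m_i=\arg\min_{z\in U}\Big\{G_i^m\cdot z+\frac\mu2|z-v_i^m|^2+\frac{\rho_m}2|z-z_i^{m-1}|^2\Big\}.
\]
\item Set $u^m=(A_{m-1}u^{m-1}+a_mz^m)/A_m$.
\end{enumerate}
Return $u^{\bar m}$. The functions are evaluated recursively, only at the paths where they are needed, and computed values are stored.
\end{algo}

Since $G^m_i$ depends only on $\xi_0,\dots,\xi_{i-1}$, the controls $u^m,v^m,z^m$ belong to $\mathcal U_N$ for every value of the samples.

\section{Main Results}

Throughout this section $c$ and $C$ denote positive absolute constants, whose values may change.

\subsection{Convergence and Cost of the Accelerated MSA}

We begin with an error estimate in which the sampling errors do not accumulate.

\begin{lemma}\label{lem-error}
Let Assumption \ref{assum} hold. Then $\E J(u^m)-J^*\le 2/A_m+2\Lambda/\sqrt M$ for $1\le m\le\bar m$.
\end{lemma}

\begin{proof}
Fix the samples and $u\in\mathcal U_N$. Put $\zeta^m=G^m-\nabla J(v^m)$ and $B_m=1+\mu A_m$. We have $u^m-v^m=a_m(z^m-z^{m-1})/A_m$ and $a_m^2=A_mB_{m-1}$. Apply the right inequality of (\ref{convex}) to the pair $(v^m,u^m)$ and the left one to $(v^m,u^{m-1})$. This gives
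\[
A_mJ(u^m)\le A_{m-1}J(u^{m-1})+a_m\big[J(v^m)+\langle\nabla J(v^m),z^m-v^m\rangle\big]+\frac{B_{m-1}}2\|z^m-z^{m-1}\|^2 .
\]
The function minimized in Step 3, multiplied by $a_m$, is $B_m$-strongly convex. Hence
\begin{align*}
&a_m\langle G^m,z^m-u\rangle+\frac{B_{m-1}}2\|z^m-z^{m-1}\|^2+\frac{B_m}2\|u-z^m\|^2\\
&\qquad\le\frac{a_m\mu}2\|u-v^m\|^2+\frac{B_{m-1}}2\|u-z^{m-1}\|^2 .
\end{align*}
We add the two inequalities and apply the left inequality of (\ref{convex}) to $(v^m,u)$. For
$e_m=A_m(J(u^m)-J(u))+\frac12B_m\|u-z^m\|^2$ we obtain
\[
e_m\le e_{m-1}+a_m\langle\zeta^m,u-z^m\rangle\le e_{m-1}+2a_m\|\zeta^m\| .
\]
Since $e_0\le2$ and $u$ is arbitrary,
\[
J(u^m)-J^*\le\frac2{A_m}+\frac2{A_m}\sum_{l=1}^ma_l\|\zeta^l\| .
\]
The control $v^l$ depends only on the samples of earlier iterations. Given these samples and $\xi_0,\dots,\xi_{i-1}$, the $M$ terms of $G^l_i$ are independent with mean $\nabla J(v^l)_i$. Each spliced path has the law of $\xi$, so Assumption \ref{assum}(iii) gives $\E\|\zeta^l\|^2\le\Lambda^2/M$. The claim follows.
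\end{proof}

\begin{theorem}\label{thm-upper}
Let Assumption \ref{assum} hold, and take $M=\lceil16\Lambda^2/\epsilon^2\rceil$ and $\bar m=\lceil8m_*\rceil$. Then Algorithm \ref{alg} is $\epsilon$-optimal, and it can be run online at cost at most
\begin{equation}\label{upper}
2N^3M\bar m\,\min\big\{(NM+1)^{\bar m},\ (\bar mM+1)^N\big\}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{weights}),
\[
\sqrt{A_m}-\sqrt{A_{m-1}}\ge\frac{a_m}{2\sqrt{A_m}}=\frac12\sqrt{1+\mu A_{m-1}}\ge\frac{1+\sqrt{\mu A_{m-1}}}{\sqrt8}.
\]
If $\mu=0$, this gives $\sqrt{A_{\bar m}}\ge\bar m/2\ge 4\epsilon^{-1/2}$. If $\mu>0$, it gives
\[
1+\sqrt{\mu A_{\bar m}}\ge\big(1+\sqrt{\mu/8}\big)^{\bar m}\ge e^{\bar m\sqrt\mu/4}\ge\big(1+\sqrt{\mu/\epsilon}\big)^2\ge1+2\sqrt{\mu/\epsilon}.
\]
In both cases $A_{\bar m}\ge4/\epsilon$, and Lemma \ref{lem-error} shows that the algorithm is $\epsilon$-optimal.

To evaluate $(u^m,z^m)$ at one path, we need $(u^{m-1},z^{m-1})$ at that path and at $NM$ spliced paths. We also need $NM$ solutions of (\ref{euler})--(\ref{adjoint}), each using $N+1$ queries. Starting from one path $\xi$ at level $\bar m$, at most $(NM+1)^{\bar m}$ paths therefore occur at each level. Moreover, the $i$th increment of any path that occurs is either $\xi_i$ or one of the $\bar mM$ vectors $\eta_i^{m,j}$. So there are also at most $(\bar mM+1)^N$ distinct paths at each level. To obtain $u^{\bar m}_i$ at time $t_i$, we perform this evaluation at the observed increments followed by zeros. Summing over the $\bar m$ levels and the $N$ dates gives (\ref{upper}).
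\end{proof}

\subsection{A Family of Hard Convex Problems}\label{sec-hard}

We use the notation of Section \ref{sec-poly}. Let $(\mathbf e_\gamma)_{\gamma\in\K}$ be the standard basis of $\R^{\K}$. The control space has dimension $k=Q+Q^2$, and its elements are written $w=(w^*,(w^r)_{r\in\K})$ with $w^*,w^r\in\R^\K$. Define the linear maps $\sC w=w^*$ and $\sV_rw=\sqrt Q\,w^r$. Then
\begin{equation}\label{norm}
|w|^2=|\sC w|^2+\frac1Q\sum_{r\in\K}|\sV_rw|^2 .
\end{equation}
For $\pi\in\mathcal P_1$, let $w(\pi)$ be the vector with
\[
\sC w(\pi)=\mathbf e_{\Sigma\pi},\qquad \sV_rw(\pi)=\mathbf e_{\pi(r)}\quad(r\in\K).
\]
It records the sum of $\pi$ and the table of its values. The control domain is
\[
U=\mathrm{conv}\big(\{0\}\cup\{w(\pi):\pi\in\mathcal P_1\}\big).
\]
For $w\in U$, the vectors $\sC w$ and $\sV_rw$ have nonnegative entries with sum at most one. Hence $|w|^2\le2$, and $U$ has diameter at most $2$.

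Given $g\in\mathcal P_K$ and $r=(r_1,\dots,r_K)\in\K^K$, define $\pi_i\in\mathcal P_1$ and $\gamma_i\in\K$ by
\[
\pi_i(\cdot)=\sum_{z\in\mathbb H^{K-i}}g(r_1,\dots,r_{i-1},\cdot\,,z),\qquad\gamma_i=\Sigma\pi_i\quad(1\le i\le K),\qquad\gamma_{K+1}=g(r).
\]
Both $\pi_i$ and $\gamma_i$ depend only on $r_1,\dots,r_{i-1}$, and
\begin{equation}\label{sumcheck}
\gamma_1=\Sigma g,\qquad\pi_i(r_i)=\gamma_{i+1}\quad(1\le i\le K).
\end{equation}
The following lemma is the linear form of the soundness of the sum-check protocol.

\begin{lemma}\label{lem-sound}
Let $r$ be a random element of $\K^K$ and let $x_i$ be a random element of $U$. Suppose that $r_i$ is uniform and independent of $(r_1,\dots,r_{i-1},x_i)$. Put
\[
\alpha_i=\E[\sC x_i\cdot\mathbf e_{\gamma_i}],\qquad\beta_i=\E[\sV_{r_i}x_i\cdot\mathbf e_{\gamma_{i+1}}].
\]
Then $\alpha_i,\beta_i\in[0,1]$, $\ \beta_i\le\alpha_i+2\ell/Q$, and $\E|x_i|^2\ge\alpha_i^2+\beta_i^2$.
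\end{lemma}

\begin{proof}
The first claim is clear. Fix $r_1,\dots,r_{i-1}$. We claim that, for every $w\in U$,
\[
\frac1Q\sum_{z\in\K}\sV_zw\cdot\mathbf e_{\pi_i(z)}\le\sC w\cdot\mathbf e_{\gamma_i}+\frac{2\ell}Q .
\]
Both sides are affine in $w$, so it suffices to check $w=0$, which is trivial, and $w=w(\pi)$. In the latter case the left side is the fraction of points at which $\pi$ and $\pi_i$ agree. If $\pi\ne\pi_i$, this is at most $2\ell/Q$. If $\pi=\pi_i$, it equals $1=\sC w\cdot\mathbf e_{\gamma_i}$. Taking $w=x_i$ and using (\ref{sumcheck}) and independence, we get $\beta_i\le\alpha_i+2\ell/Q$.

By (\ref{norm}) and independence, $\E|x_i|^2=\E|\sC x_i|^2+\E|\sV_{r_i}x_i|^2$. The last claim follows from the Cauchy--Schwarz inequality.
\end{proof}

Next we compare two boundary conditions for a quadratic chain. For $\nu\ge0$, $\theta\in\{0,1\}$ and $y\in\R^K$, put $y_{K+1}=1$ and
\[
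\mathcal Q_\theta(y)=\theta y_1^2+\sum_{i=1}^K\big[(y_{i+1}-y_i)^2+\nu y_i^2\big],\qquad\kappa_\theta=\min_y\mathcal Q_\theta(y).
\]

\begin{lemma}\label{lem-chain}
The minimizer $y^\theta$ of $\mathcal Q_\theta$ lies in $[0,1]^K$. The minimum is unchanged if each $(y_{i+1}-y_i)^2$ is replaced by $(y_{i+1}-y_i)_+^2$. Moreover,
\[
\kappa_1-\kappa_0\ge\frac{e^{-2K\sqrt\nu}}{K+1}.
\]
\end{lemma}

\begin{proof}
Define $\omega\ge0$ by $2\cosh\omega=2+\nu$, so that $\omega\le\sqrt\nu$. The first-order conditions are $y_{i+1}+y_{i-1}=(2+\nu)y_i$ for $1\le i\le K$, with $y_0=(1-\theta)y_1$. Their solutions are
\[
y_i^0=\frac{\cosh((i-\frac12)\omega)}{\cosh((K+\frac12)\omega)},\qquad y_i^1=\frac{\sinh(i\omega)}{\sinh((K+1)\omega)},
\]
where $y^1_i=i/(K+1)$ if $\omega=0$. Both sequences are positive and nondecreasing up to $y_{K+1}=1$. The modified function is convex and continuously differentiable, and it has the same value and gradient as $\mathcal Q_\theta$ at $y^\theta$. This proves the first two claims.

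Let $\mathcal B$ be the homogeneous quadratic part of $\mathcal Q_0$, evaluated at $y^1-y^0$. Expanding $\mathcal Q_0$ around $y^0$ and $\mathcal Q_1$ around $y^1$, we find
\[
\kappa_1-(y_1^1)^2=\kappa_0+\mathcal B,\qquad\kappa_0+(y_1^0)^2=\kappa_1+\mathcal B+(y_1^1-y_1^0)^2 .
\]
Hence $\kappa_1-\kappa_0=y_1^0y_1^1$. Finally, $y^0_1\ge e^{-K\omega}$ and $1/y_1^1=\sum_{j=0}^Ke^{(K-2j)\omega}\le(K+1)e^{K\omega}$.
\end{proof}

We can now define the control problems. For the rest of this subsection, fix $\epsilon$, $\mu$, $K$, $\ell$ and $\tau$ with
\begin{equation}\label{param}
0\le\mu\le\frac14,\qquad 40\le40K\le m_*,\qquad\ell\ge2,\qquad\frac1{4K}\le\tau\le\frac1{2K}.
\end{equation}
In particular $\epsilon\le1/1600$. Let $Q$ be the least prime with $2\ell/Q\le\epsilon$. We call a quantity \emph{polynomially bounded} if it is at most $(\ell/\epsilon)^C$. Thus $K$, $Q$ and $1/\tau$ are polynomially bounded.

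Take $d=1$ and $I_j=[(j-1)\tau,j\tau)$. The state is a pair $(S,X)\in\R^K\times(\R^k)^K$. It starts at zero and satisfies
\begin{equation}\label{hard-state}
dX^i_t=\tau^{-1}1_{I_{2i-1}}(t)\,u_t\,dt,\qquad dS^i_t=\tau^{-1/2}1_{I_{2i}}(t)\,dW_t,\qquad1\le i\le K.
\end{equation}
From now on $S$ and $X$ without a time index denote the values at time $1$. So $X^i\in U$ is the average of the control over $I_{2i-1}$, and $S^i$ is a standard Gaussian variable revealed afterwards. We write $\|u\|^2=\E\int_0^1|u_t|^2dt$. By Jensen's inequality, any two controls satisfy
\begin{equation}\label{jensen}
\tau\sum_i\E|X^{v,i}-X^{u,i}|^2\le\|v-u\|^2 .
\end{equation}

Partition $\R$ into $Q$ intervals of equal Gaussian measure, labelled by $\K$. For $s\in\R^K$, let $r(s)\in\K^K$ list the labels of its coordinates. Then $r=r(S)$ and $x_i=X^i$ satisfy the hypothesis of Lemma \ref{lem-sound} for every $i$ and every control. For $g\in\mathcal P_K$, set
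\[
\Psi_g(r,x)=(\sC x_1\cdot\mathbf e_0)^2+\sum_{i=1}^{K-1}|\sC x_{i+1}-\sV_{r_i}x_i|^2+|\mathbf e_{g(r)}-\sV_{r_K}x_K|^2 .
\]
This is a convex quadratic function of $x$, and $0\le\Psi_g\le3K$ on $\K^K\times U^K$.

Three auxiliary functions will make the cost smooth and jointly convex. Put $\eta=\epsilon/(3KQ)$ and $R=\sqrt{2K}$, so that $|x|\le R$ on $U^K$.
\begin{itemize}
\item Let $\chi_1:\R\to[0,1]$ be smooth, with first two derivatives bounded by $C\eta^{-2}$. It vanishes outside $[-2/\eta,2/\eta]$ and within distance $\eta$ of the endpoints of the partition. It equals one at those points of $[-1/\eta,1/\eta]$ that are at distance at least $2\eta$ from the endpoints. For $\chi(s)=\prod_i\chi_1(s_i)$ we have $\mathbb P(\chi(S)\ne1)\le K(2Q\eta+\eta^2)\le\epsilon$.
\item Let $\psi$ be a standard radial cutoff, equal to one for $|x|\le R+1$ and to zero for $|x|\ge R+2$.
\item Let $\vartheta$ be smooth and zero on $[0,R]$, with $0\le\vartheta''\le1$, $\vartheta''=1$ on $[R+\frac12,R+2]$, and $\vartheta''=0$ beyond $R+3$.
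\end{itemize}
With $\phi(x)=\sqrt{1+|x|^2}$, the costs are $\lambda=0$, $f=\frac\mu2|u|^2$ and
\begin{equation}\label{hard-cost}
\Phi_g(s,x)=\frac\tau8\chi(s)\psi(x)\Psi_g(r(s),x)+\epsilon\tau\phi(x)+L_1\vartheta(|x|)+L_2\phi(s).
\end{equation}
We call this problem $(P_g)$. Only the terminal cost depends on $g$, and a query at $(s,x)$ can be answered from the single value $g(r(s))$.

\begin{lemma}\label{lem-reg}
There are polynomially bounded $L_1,L_2$, independent of $g$, such that the following hold.

(i) $\Phi_g$ is smooth and convex in $(s,x)$. Its value at zero and its first and second derivatives are polynomially bounded.

(ii) If $N\tau$ is an integer, then $(P_g)$ on the grid satisfies Assumption \ref{assum} for every $\Lambda\ge(\ell/\epsilon)^{C_0}$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
(i) Let $\Phi^0$ be the first term of (\ref{hard-cost}). It is smooth, because $\chi$ vanishes near the jumps of $r$. On its support $|x|\le R+2$ and $|s|\le2\sqrt K/\eta$. The function $\Phi^0$ and its first two derivatives are bounded by a polynomially bounded number $L_0$, uniformly in $g$. The other three terms are convex, so we only have to examine the Hessian on the support of $\Phi^0$.

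For $|x|\le R+1$, the function $\Phi^0$ is convex in $x$. For $R+1\le|x|\le R+2$, the Hessian of $\vartheta(|x|)$ is at least $(2R+4)^{-1}I$. Take $L_1=(2R+4)L_0$. Since $\phi_{xx}\ge\phi^{-3}I$, we get $(\Phi_g)_{xx}\ge\delta I$ on the support, with $\delta=\epsilon\tau(R+3)^{-3}$. Now choose a polynomially bounded $L_2$ such that $L_2\phi(s)^{-3}\ge L_0+L_0^2/\delta$ on the support. There $(\Phi_g)_{ss}\ge(L_0^2/\delta)I$ and $|(\Phi_g)_{sx}|\le L_0$, so the Hessian is nonnegative. The bounds on the derivatives follow from (\ref{hard-cost}).

(ii) The Euler scheme for (\ref{hard-state}) is exact for controls that are constant between grid points. Part (i) of Assumption \ref{assum} is clear, and part (iii) follows from the bounds just proved. The left inequality in (\ref{convex}) holds because $\Phi_g$ is convex and $f=\frac\mu2|u|^2$.

For the right inequality, note that $\psi=1$ and $\vartheta=0$ on $U^K$. Put $\Delta_i=X^{v,i}-X^{u,i}$, which is independent of $r_i$. The first-order Taylor remainder of $\chi\Psi_g$ in $x$ is at most $2\sum_i(|\sC\Delta_i|^2+|\sV_{r_i}\Delta_i|^2)$. By (\ref{norm}), its expectation is $2\sum_i\E|\Delta_i|^2$. Using $\phi_{xx}\le I$ and (\ref{jensen}), we bound the middle term of (\ref{convex}) by
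\[
\Big(\frac14+\frac\epsilon2+\frac\mu2\Big)\|v-u\|^2\le\frac12\|v-u\|^2 .\qedhere
\]
\end{proof}

The next lemma is the central step. It shows that the optimal value reveals whether $\Sigma g=0$.

\begin{lemma}\label{lem-value}
Let $\nu=8\mu$ and $J_\theta=\frac\tau8\kappa_\theta+L_2\E\phi(S)$. Then $J_1-J_0\ge25\epsilon$. The optimal value of $(P_g)$ satisfies
\[
|J^*-J_\theta|\le\epsilon,\qquad\text{where $\theta=1$ if $\Sigma g=0$, and $\theta=0$ otherwise.}
\]
This holds in continuous time, and on every grid for which $N\tau$ is an integer.
\end{lemma}

\begin{proof}
\textbf{(i)} \textit{The gap.} Let $\mu>0$ and $x=\sqrt{\mu/\epsilon}$. By (\ref{mstar}), (\ref{param}) and the inequality $\log(1+x)\le x/\sqrt{1+x}$,
\[
K^2e^{6K\sqrt\mu}\le\frac{\log^2(1+x)}{1600\mu}(1+x)^{6/40}\le\frac{x^2}{1600\mu}=\frac1{1600\epsilon}.
\]
For $\mu=0$ the same bound is immediate from (\ref{param}). Since $2\sqrt\nu\le6\sqrt\mu$, Lemma \ref{lem-chain} gives
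\[
J_1-J_0\ge\frac{e^{-6K\sqrt\mu}}{32K(K+1)}\ge\frac{e^{-6K\sqrt\mu}}{64K^2}\ge25\epsilon .
\]

\textbf{(ii)} \textit{The upper bound.} Let $r=r(S)$. Take $u_t=y_i^\theta w(\pi_i)$ on $I_{2i-1}$ for $1\le i\le K$, and $u_t=0$ at all other times. This control is admissible, also on the grid, because $\pi_i$ depends only on $r_1,\dots,r_{i-1}$. By (\ref{sumcheck}), $\sC X^i=y_i^\theta\mathbf e_{\gamma_i}$ and $\sV_{r_i}X^i=y_i^\theta\mathbf e_{\gamma_{i+1}}$. Therefore
\[
\Psi_g(r,X)=\theta(y_1^\theta)^2+\sum_{i=1}^K(y_{i+1}^\theta-y_i^\theta)^2,\qquad\frac\mu2\|u\|^2=\frac\tau8\,\nu\sum_{i=1}^K(y_i^\theta)^2 .
\]
Also $\chi\le1$ and $\epsilon\tau\phi(X)\le\epsilon\tau\sqrt{1+2K}\le\epsilon$. Hence $J(u)\le J_\theta+\epsilon$.

\textbf{(iii)} \textit{The lower bound.} Let $u$ be any control. Define $\alpha_i,\beta_i$ as in Lemma \ref{lem-sound} with $x_i=X^i$. Put $y_i=\min\{\alpha_i,\beta_i\}$ and $\alpha_{K+1}=y_{K+1}=1$. That lemma gives
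\[
\beta_i\le y_i+\epsilon,\qquad\E|X^i|^2\ge2y_i^2 .
\]
Consider the term of $\Psi_g$ that contains $\sV_{r_i}X^i$. Projecting on the random unit vector $\mathbf e_{\gamma_{i+1}}$ and using Jensen's inequality, we see that its expectation is at least
\[
(\alpha_{i+1}-\beta_i)^2\ge(y_{i+1}-y_i-\epsilon)_+^2\ge(y_{i+1}-y_i)_+^2-2\epsilon .
\]
If $\theta=1$, then $\gamma_1=0$, and the first term of $\Psi_g$ has expectation at least $\alpha_1^2\ge y_1^2$. By Lemma \ref{lem-chain},
\[
\E\Psi_g(r,X)+4\mu\sum_i\E|X^i|^2\ge\kappa_\theta-2K\epsilon .
\]
The factor $\chi$ lowers $\E\Psi_g$ by at most $3K\epsilon$. By (\ref{jensen}) applied to $u$ and the zero control, $\frac\mu2\|u\|^2\ge\frac\tau8\,4\mu\sum_i\E|X^i|^2$. Consequently
\[
J(u)\ge J_\theta-\frac{5K\tau}8\epsilon\ge J_\theta-\epsilon .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-lower}
Consider the problems $(P_g)$, $g\in\mathcal P_K$, in continuous time or on a grid for which $N\tau$ is an integer.

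(i) An algorithm whose output $\hat J$ satisfies $|\E\hat J-J^*|\le\epsilon$ for all $g$ has cost at least $\ell^K$.

(ii) An $\epsilon$-optimal online algorithm has cost at least $\ell^K-1$.
\end{proposition}

\begin{proof}
(i) Each query can be answered from one value of $g$. Suppose that the cost is less than $\ell^K$. By Lemma \ref{lem-hidden}, the average of $\E\hat J$ over $\{\Sigma g=0\}$ equals its average over $\{\Sigma g=1\}$. By Lemma \ref{lem-value}, the first average is at least $J_1-2\epsilon$ and the second is at most $J_0+2\epsilon$. This contradicts $J_1-J_0\ge25\epsilon$.

(ii) Simulate $W$ and run the online algorithm along the simulated path. The state and the running cost do not depend on $g$, so one more query gives the realized total cost $\hat J$. Then $\E\hat J=\E J(u)\in[J^*,J^*+\epsilon]$, and (i) applies.
\end{proof}

\subsection{The Complexity of Convex Problems}

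We are ready for the main theorem.

\begin{theorem}\label{thm-main}
There are absolute constants $c,C>0$ with the following property. Let $\mu\in[0,\frac14]$, $\epsilon\in(0,1)$ and $N$ satisfy $\min\{N,m_*\}\ge40$, and let $\Lambda\ge\max\{N,\epsilon^{-C}\}$. Then
\[
\Lambda^{c\min\{N,m_*\}}\le\mathcal N(\epsilon,N,\mu,\Lambda)\le\Lambda^{C\min\{N,m_*\}} .
\]
The upper bound is attained by Algorithm \ref{alg}. The lower bound holds already for linear state equations with scalar additive noise, running cost $\frac\mu2|u|^2$ and a smooth convex terminal cost. The same bounds hold for the cost of estimating $J^*$ with mean absolute error $\epsilon$.
\end{theorem}

\begin{proof}
In (\ref{upper}), each of $N$, $M$ and $\bar m$ is at most a fixed power of $\Lambda$, and $\bar m\le9m_*$. This gives the upper bound. To estimate $J^*$, run Algorithm \ref{alg} with accuracy $\epsilon/2$ and average the realized costs of $\lceil4\Lambda^2/\epsilon^2\rceil$ independent runs. By Assumption \ref{assum}(iii), the mean absolute error is at most $\epsilon$. Halving $\epsilon$ at most doubles $m_*$, so the cost obeys the same bound.

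For the lower bound, let $C_0$ be as in Lemma \ref{lem-reg} and assume $\Lambda\ge\epsilon^{-2C_0}$. Take
\[
K=\Big\lfloor\frac{\min\{N,m_*\}}{40}\Big\rfloor,\qquad\tau=\frac1N\Big\lfloor\frac N{2K}\Big\rfloor,\qquad\ell=\big\lfloor\Lambda^{1/(2C_0)}\big\rfloor .
\]
Then $\ell\ge1600$, condition (\ref{param}) holds, $N\tau$ is an integer, and $(\ell/\epsilon)^{C_0}\le\Lambda$. By Lemma \ref{lem-reg}, all the problems $(P_g)$ satisfy Assumption \ref{assum}. By Proposition \ref{prop-lower}, both tasks cost at least $\ell^K-1\ge\Lambda^{c\min\{N,m_*\}}$.
\end{proof}

\begin{remark}\normalfont
Let $\Lambda$ be a sufficiently large fixed power of $1/\epsilon$, and let $N\le\Lambda$. The theorem describes three regimes.
\begin{itemize}
\item If $\mu=0$ and $N\ge\epsilon^{-1/2}$, the complexity is $\exp(\Theta(\epsilon^{-1/2}\log(1/\epsilon)))$.
\item If $\mu>0$ is fixed and $N\ge m_*$, it is $\exp(\Theta(\log^2(1/\epsilon)))$. So a geometric rate of convergence for the MSA does not by itself imply a polynomial cost.
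\item If $N\le m_*$, it is $\epsilon^{-\Theta(N)}$, the size of a full scenario tree.
\end{itemize}
\end{remark}

\subsection{Continuous Time with Bounds Independent of the Dimension}

In Theorem \ref{thm-main} the coefficients may be polynomially large. We now show that the problem remains hard when they are of order one. Consider minimizing $J(u)=\E\Phi(X_1)$ subject to
\begin{equation}\label{linear}
dX_t=b_2(t)u_t\,dt+\sigma(t)\,dW_t,\qquad X_0=0,\qquad u_t\in U,
\end{equation}
where $W$ is one-dimensional. This is a special case of the systems treated in \cite{JX}.

\begin{theorem}\label{thm-cont}
There is an absolute constant $c>0$ such that the following holds for all sufficiently small $\epsilon$. There exist dimensions $n,k\le1/\epsilon$, a polytope $U\subset\R^k$ of diameter at most $2$, and deterministic piecewise constant coefficients with $\|b_2(t)\|_{\mathrm{op}}\le1$ and $|\sigma(t)|\le1$, for which the following is true. Every online algorithm that is $\epsilon$-optimal for (\ref{linear}) for all smooth convex $\Phi$ with
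\[
|\Phi(0)|\le1,\qquad|\Phi_x|\le1,\qquad|\Phi_{xx}|\le1
\]
has cost at least $\exp(\epsilon^{-c})$. The same is true of every algorithm that estimates $J^*$ with mean absolute error $\epsilon$.
\end{theorem}

\begin{proof}
Given $K$, apply Section \ref{sec-hard} with $\mu=0$, $\ell=2$, $\tau=1/(2K)$ and accuracy $\epsilon_K=(40K)^{-2}$. Then (\ref{param}) holds, and every polynomially bounded quantity is at most $(2K)^C$. In the variables $(\sqrt\tau S,\tau X)$, the system (\ref{hard-state}) has the form (\ref{linear}) with the stated bounds.

By Lemma \ref{lem-reg}(i), dividing $\Phi_g$ by a number $L_3\le(2K)^C$, independent of $g$, gives a convex terminal cost with the stated bounds in the new variables. By Proposition \ref{prop-lower}, accuracy $\epsilon_K/L_3$ for the rescaled problems costs at least $2^K-1$ queries. There is an absolute constant $C_1$ such that $n$, $k$ and $L_3/\epsilon_K$ are all at most $(2K)^{C_1}$. It remains to take $K=\lfloor\frac12\epsilon^{-1/C_1}\rfloor$.
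\end{proof}

\begin{remark}\normalfont
On a grid, the problems of Theorem \ref{thm-cont} satisfy (\ref{convex}) with $\mu=0$, and both $\E F^2$ and $|D_i|$ are bounded by absolute constants. Theorem \ref{thm-upper} then gives the cost $(N/\epsilon)^{C\epsilon^{-1/2}}$. We have not determined the best exponent of $1/\epsilon$ in this narrower class. Nor do we prove a matching upper bound for generators that are nonlinear in $(y,z)$.
\end{remark}

\section{An Application to Multistage Linear Programs}

We finish with the question of Shapiro and Nemirovski, for which Lemmas \ref{lem-hidden} and \ref{lem-sound} suffice. Take $\ell=2$ and a prime $Q\ge16K$. Let $r_1,\dots,r_K$ be independent and uniform on $\K$. At stage $i$, knowing $r_1,\dots,r_{i-1}$, one chooses a probability vector $(\varpi_i(\pi))_{\pi\in\mathcal P_1}$, which has $Q^5$ entries. With $x_i=\sum_\pi\varpi_i(\pi)w(\pi)$, the problem is
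\begin{equation}\label{LP}
\text{maximize }\ \E\big[\sV_{r_K}x_K\cdot\mathbf e_{g(r)}\big]\quad\text{subject to}\quad\sC x_1=\mathbf e_0,\quad\sC x_{i+1}=\sV_{r_i}x_i\quad(i<K).
\end{equation}
In the variables $\varpi_i$ this is a linear program whose coefficients are $0$ or $\pm1$. Its recourse is relatively complete, because every element of $\K$ equals $\Sigma\pi$ for some $\pi$. The law of the data does not depend on the decisions. The algorithm may sample the data conditionally on any history it chooses, and each such sample reveals at most one value of $g$.

\begin{theorem}\label{thm-LP}
Let $Q$ be the least prime with $Q\ge16K$, so that (\ref{LP}) has $O(K^5)$ variables per stage and its value lies in $[0,1]$. Every randomized algorithm that estimates this value with mean absolute error at most $1/3$ for all $g\in\mathcal P_K$ uses at least $2^K$ conditional samples in the worst case.
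\end{theorem}

\begin{proof}
If $\Sigma g=0$, the choice $x_i=w(\pi_i)$ is feasible by (\ref{sumcheck}) and has value $1$. If $\Sigma g\ne0$, every feasible policy has $\alpha_1=0$ and $\alpha_{i+1}=\beta_i$ for $i<K$, in the notation of Lemma \ref{lem-sound}. Since $\beta_i\le\alpha_i+4/Q$, its value is $\beta_K\le4K/Q\le1/4$.

The mean of the estimate is therefore at least $2/3$ when $\Sigma g=0$, and at most $7/12$ when $\Sigma g=1$. By Lemma \ref{lem-hidden}, this is impossible with fewer than $2^K$ samples.
\end{proof}

\begin{remark}\normalfont
The difficulty is not due to the data being hidden. For a graph of maximum degree three on $K$ vertices, let $g(r)$ be the product of $1-r_ir_j$ over the edges $\{i,j\}$. Then $g\in\mathcal P_K$, and $\Sigma g$ is the number of independent sets modulo $Q$. If $\mathbf e_0$ is replaced by $\mathbf e_\gamma$ in (\ref{LP}), the proof above shows that the value is $1$ when $\Sigma g=\gamma$ and at most $1/4$ otherwise. Running through all $\gamma$, and through the first $K$ primes above $16K$, determines the number of independent sets by the Chinese remainder theorem. This counting problem is $\#\mathrm P$-complete \cite{Gr}. Hence it is $\#\mathrm P$-hard to approximate the value of (\ref{LP}) within $1/3$, even when $g$ is given by an explicit formula.
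\end{remark}

\end{document}
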